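\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\noi}{\noindent}
\newcommand{\qed}{\nopagebreak\hspace*{\fill}\rule{1ex}{1.4ex}\medskip}
\newcommand{\al}{\alpha}
\newcommand{\bet}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\tet}{\theta}
\newcommand{\om}{\Omega}
\newcommand{\dc}{\delta_{\rm c}}
\newcommand{\ov}{\overline}
\newcommand{\beh}{\setminus}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}

\begin{document}

\title{A short proof of survival for contact processes\\
on the hierarchical group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noi
Athreya and Swart gave conditions on the infection rates of a contact process
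on the hierarchical group under which its critical recovery rate is zero,
respectively positive. We give a short and elementary proof of their theorem.
For survival, we average the backward equation against explicit weights, which
come from a reversible nearest particle system. No renormalization is needed.
The argument is the same for every freedom $N$, and removes the stronger
hypothesis that was previously imposed when $N$ is not a power of two.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{Main result}

Fix an integer $N\geq 2$. The {\em hierarchical group} $\om=\om_N$ consists of
all sequences $i=(i_0,i_1,\ldots)$ in $\{0,\ldots,N-1\}$ with finitely many
nonzero terms, added coordinatewise modulo $N$. Let $|i|$ be the least $k\geq 0$
such that $i_l=0$ for all $l\geq k$. Then $|i-j|$ is an ultrametric on $\om$,
the {\em hierarchical distance}.

Given nonnegative constants $(\al_k)_{k\geq 1}$ with finite sum, put
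\begin{equation}\label{rates}
\ga_k:=\al_kN^{-k},\qquad\bet_k:=\sum_{n\geq k}\al_n,\qquad
a(i,j):=\ga_{|i-j|}\quad(i\neq j).
\end{equation}
In the {\em contact process} $X=(X_t)_{t\geq 0}$, the state $X_t\subset\om$ is
the set of infected sites. Each $j\in X_t$ infects each $i\notin X_t$ at rate
$a(j,i)$, and recovers at rate $\de\geq 0$. We write $\P^A$ for the law of the
process with $X_0=A$. The process {\em survives} if
\[
\P^{\{0\}}[X_t\neq\emptyset\ \forall t\geq 0]>0,
\]
and {\em dies out} otherwise. The {\em critical recovery rate} $\dc$ is the
supremum of those $\de$ for which it survives. We use the convention
$\log 0=-\infty$.

\begin{theorem}{\bf(Extinction and survival)}\label{T:main}
Let $N\geq 2$ and let the infection rates be as in (\ref{rates}).\medskip

\noi{\bf(a)} One has $\dc=0$ whenever
\begin{equation}\label{loglim}
\liminf_{k\to\infty}N^{-k}\log\bet_k=-\infty.
\end{equation}

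\noi{\bf(b)} One has $\dc>0$ whenever
\begin{equation}\label{logsum}
\sum_{k=m}^\infty N^{-k}\log\al_k>-\infty\qquad\mbox{for some }m\geq 1.
\end{equation}
\end{theorem}

This contains the main result of Athreya and Swart \cite[Theorem~1]{AS10}.
The only difference is that, for $N$ not a power of two, they assume
(\ref{logsum}) with a smaller base $N'<N$ in place of $N$. That assumption
implies (\ref{logsum}), because $\log\al_k<0$ for all large $k$.

\subsection{Discussion and outline}

\subsubsection*{Renormalization}

The difficult half of Theorem~\ref{T:main} is part~(b), and the only earlier
proof that we know of is the one in \cite{AS10}. There, for $N=2$, each pair of
sites is replaced by a single site according to a random rule. Using the theory
of Markov functions of Rogers and Pitman \cite{RP81}, together with explicit
matrix computations, the resulting process is shown to dominate a contact
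process with new parameters. One then iterates, analyses the nonlinear
recursion for the parameters, and reaches other values of $N$ by an embedding.
This last step is the origin of $N'$. The proof below uses none of these steps.

\subsubsection*{Reversibility}

Suppose that a healthy site could be infected only by one of its nearest
infected sites. The resulting process is smaller than $X$. Our main observation
is that, because the distance is an ultrametric, this process is reversible
away from the empty set, with respect to a measure $\de^{-|A|}w(A)$ that can be
written down. It can therefore be viewed as an electrical network on the finite
subsets of $\om$, in which survival amounts to a finite resistance to infinity.
One path in this network, with its translates, is enough: fill up $\om$ site by
site, in the natural order. Under (\ref{logsum}), the weight $w$ decays at most
exponentially along this path, so the resistances are summable for small $\de$.

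Reversible nearest particle systems on $\mathbb Z$ are due to Spitzer
\cite{Spi77}. The idea of deciding their survival by network methods is due to
Griffeath and Liggett \cite{GL82}; see also \cite[Chapter~VII]{Lig85}. Puha
\cite{Puh99} used flows to treat a reversible modification of the contact
process on a tree. Our proof follows their strategy, although we have not seen
the weights $w$, or this application, elsewhere. In the end neither the smaller
process nor any network theory will be needed: both are replaced by the single
inequality (\ref{flux}).

For part~(a) we keep the idea of \cite{AS10}, which is that the infection
leaves a suitably chosen block too rarely. We replace their estimate of the
extinction time and their branching process by a Lyapunov function, borrowed
from the gambler's ruin problem.

\subsubsection*{Outline}

Parts (a) and (b) of Theorem~\ref{T:main} are proved in Sections~\ref{S:ext}
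and \ref{S:surv}, respectively. Appendix~\ref{A:sharp} is a supplement that
plays no role in these proofs. It shows that the same weights also improve on
condition (\ref{loglim}), whose sharpness was left open in \cite{AS10}.

\section{Extinction}\label{S:ext}

\subsection{Notation and basic facts}

For $n\geq 0$, the set $\om^n:=\{i\in\om:|i|\leq n\}$ is a subgroup with $N^n$
elements. Its cosets are called {\em $n$-blocks}. Two sites lie in the same
$n$-block if and only if their distance is at most $n$. Since there are fewer
than $N^k$ sites at distance $k$ from a given site $j$,
\begin{equation}\label{tail}
\sum_{i:\,|i-j|\geq k}a(j,i)\leq\bet_k\qquad(k\geq 1).
\end{equation}
For a finite set $A\subset\om$, let $|A|$ be its cardinality, and put
\[
a(A,i):=\sum_{j\in A}a(j,i)\quad(i\notin A),\qquad
D_if(A):=f(A\cup\{i\})-f(A\beh\{i\}).
\]
By (\ref{tail}), $|X_t|$ is dominated by a Yule process with rate $\bet_1$.
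Started from a finite set, $X$ is therefore a nonexplosive Markov chain on the
finite subsets of $\om$, with generator
\begin{equation}\label{gen}
Gf(A)=\sum_{i\notin A}a(A,i)D_if(A)-\de\sum_{i\in A}D_if(A).
\end{equation}
We let $X^{(n)}$ denote the process {\em restricted} to $\om^n$, that is, with
all infections of sites outside $\om^n$ suppressed. Its generator $G_n$ is
given by (\ref{gen}) with $i$ running over $\om^n$ only. We use the standard
consequences of the graphical representation (see \cite[Section~I.1]{Lig99}):
the process can be coupled so that it is increasing in its initial state, and
restricting it to a subset of $\om$ makes it smaller.

The following is a form of Foster's criterion.

\begin{lemma}{\bf(Drift criterion)}\label{L:drift}
Suppose that a function $V$ and constants $C,\eps>0$ satisfy
$0\leq V(A)\leq C|A|$ and $GV(A)\leq-\eps|A|$ for all finite $A\subset\om$.
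Then $X$ dies out.
\end{lemma}
{\bf Proof} Start $X$ in $\{0\}$, let $\tau$ be its extinction time, and let
$\sigma_L$ be the first time that $|X_t|=L$. Up to time $\sigma_L$, both $V$
and the jump rates are bounded, so Dynkin's formula gives
$\eps\,\E[\tau\wedge\sigma_L\wedge t]\leq V(\{0\})$. Letting $t,L\to\infty$, we
get $\E[\tau]<\infty$.\qed

\subsection{A Lyapunov function}

{\bf Proof of Theorem~\ref{T:main}~(a)} Fix $\de>0$, and then $\tet\in(0,1)$
with $\tet\bet_1\leq\de/2$. By (\ref{loglim}), there is an $n$ such that
\[
\eps:=\tfrac12\de\,\tet^{N^n}-\bet_{n+1}>0.
\]
Summing over all $n$-blocks $B$, define
\[
V(A):=\sum_B\frac{1-\tet^{|A\cap B|}}{1-\tet},
\]
so that $0\leq V(A)\leq|A|$. Let $j\in A$, and let $r\leq N^n$ be the number of
elements of $A$ in the $n$-block of $j$. Recovery of $j$ lowers $V$ by
$\tet^{r-1}$. An infection by $j$ raises $V$ by $\tet^r$ if it takes place
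inside this block, and by at most $1$ otherwise. By (\ref{tail}), the
contribution of $j$ to $GV(A)$ is thus at most
\[
-\de\tet^{r-1}+\bet_1\tet^r+\bet_{n+1}
\leq-\tfrac12\de\,\tet^{r-1}+\bet_{n+1}\leq-\eps.
\]
Hence $GV(A)\leq-\eps|A|$, and $X$ dies out by Lemma~\ref{L:drift}.\qed

\section{Survival}\label{S:surv}

\subsection{Weights}

Until Section~\ref{S:crit}, we assume that $0<\ga_k\leq 1$ for all $k$ and that
\begin{equation}\label{lambda}
\la:=\prod_{k=1}^\infty\ga_k^{\,N^{1-k}}>0.
\end{equation}
For a finite nonempty set $A\subset\om$, let $b_k(A)$ be the number of
$k$-blocks that meet $A$, and define the {\em weight} of $A$ by
\begin{equation}\label{wdef}
w(A):=\prod_{k=1}^\infty\ga_k^{\,b_{k-1}(A)-b_k(A)}.
\end{equation}
The product is finite, since $b_k(A)=1$ for large $k$. The function $w$ is
translation invariant and equals $1$ on singletons.

Give the site $i$ the number $\sum_li_lN^l\in\{0,1,2,\ldots\}$, and let $A_m$
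be the set of sites whose number is less than $m$. Thus $A_0=\emptyset$,
$A_1=\{0\}$, and $A_{N^n}=\om^n$.

\begin{lemma}{\bf(Properties of the weights)}\label{L:w}
Let $A$ be finite and nonempty, let $i\notin A$, and put
$d:=\min_{j\in A}|i-j|$. Then
\begin{equation}\label{wadd}
w(A\cup\{i\})=\ga_d\,w(A)\leq a(A,i)\,w(A).
\end{equation}
Moreover,
\begin{equation}\label{wpath}
w(A_m)\geq\la^{m-1}\qquad(m\geq 1).
\end{equation}
\end{lemma}
{\bf Proof} The $k$-block of $i$ is disjoint from $A$ if and only if $k<d$.
Adding $i$ to $A$ therefore raises $b_0,\ldots,b_{d-1}$ by one and leaves the
other $b_k$ as they are. The only exponent in (\ref{wdef}) that changes is that
of $\ga_d$, which goes up by one. Since $\ga_d$ is one of the terms of the sum
$a(A,i)$, this proves (\ref{wadd}).

In our numbering, the $k$-blocks are the intervals $[qN^k,(q+1)N^k)$, so
$b_k(A_m)=1+\lfloor(m-1)N^{-k}\rfloor$. The exponent of $\ga_k$ in $w(A_m)$ is
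thus at most $b_{k-1}(A_m)-1\leq(m-1)N^{1-k}$. As $\ga_k\leq 1$, we obtain
(\ref{wpath}).\qed

\subsection{Survival bounds}

We first show that in a finite block, a single infected site does almost as
well as a fully infected block.

\begin{proposition}{\bf(Finite systems)}\label{P:fin}
For $0<\de<\la$, $n\geq 1$, and $t\geq 0$,
\[
\P^{\{0\}}\big[X^{(n)}_t\neq\emptyset\big]\geq
\Big(1-\frac{\de}{\la}\Big)\,\P^{\om^n}\big[X^{(n)}_t\neq\emptyset\big].
\]
\end{proposition}
{\bf Proof} All sets and sites in this proof lie in $\om^n$. Put
$h(A):=\P^A[X^{(n)}_t\neq\emptyset]$. Then $h$ is invariant under translations
by $\om^n$, $h(\emptyset)=0$, and $D_ih\geq 0$. Since $\emptyset$ is a trap,
$h(A)$ is nonincreasing in $t$, so the backward equation gives $G_nh\leq 0$,
that is,
\begin{equation}\label{super}
\sum_{i\notin A}a(A,i)D_ih(A)\leq\de\sum_{i\in A}D_ih(A).
\end{equation}
For $m\geq 1$, define
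\begin{equation}\label{Jdef}
J_m:=\sum_{|A|=m}\ \sum_{i\in A}w(A)D_ih(A).
\end{equation}
In the sum for $J_{m+1}$, write each set as $A\cup\{i\}$ with $|A|=m$. Using
$D_ih(A\cup\{i\})=D_ih(A)$, then (\ref{wadd}), and then (\ref{super}), we find
\begin{equation}\label{flux}
\begin{split}
J_{m+1}&=\sum_{|A|=m}\ \sum_{i\notin A}w(A\cup\{i\})D_ih(A)\\
&\leq\sum_{|A|=m}w(A)\sum_{i\notin A}a(A,i)D_ih(A)\ \leq\ \de J_m.
\end{split}
\end{equation}
Hence $J_m\leq\de^{m-1}J_1=\de^{m-1}N^nh(\{0\})$.

Now let $1\leq m\leq N^n$, and let $x$ be the site in $A_m\beh A_{m-1}$. All
terms of (\ref{Jdef}) are nonnegative. We keep only those with
$(A,i)=(A_m+j,\,x+j)$ for some $j\in\om^n$. These $N^n$ pairs are distinct,
because their second entries are, and by translation invariance each
contributes $w(A_m)\big(h(A_m)-h(A_{m-1})\big)$. Combining this with
(\ref{wpath}) and the upper bound on $J_m$ yields
\[
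h(A_m)-h(A_{m-1})\leq(\de/\la)^{m-1}h(\{0\}).
\]
Summing over $m=1,\ldots,N^n$, we arrive at
$h(\om^n)\leq(1-\de/\la)^{-1}h(\{0\})$.\qed

\begin{proposition}{\bf(Infinite systems)}\label{P:inf}
For $0<\de<\la$,
\[
\P^{\{0\}}[X_t\neq\emptyset\ \forall t\geq 0]\geq 1-\frac{\de}{\la}.
\]
\end{proposition}
{\bf Proof} Started from $\om^n$, the process $X^{(n)}$ cannot be empty at time
$t$ unless each of the $N^n$ independent recovery clocks has rung by then.
Since $X$ dominates $X^{(n)}$, Proposition~\ref{P:fin} shows that
\[
\P^{\{0\}}[X_t\neq\emptyset]\geq
\Big(1-\frac{\de}{\la}\Big)\Big(1-(1-e^{-\de t})^{N^n}\Big).
\]
Let first $n\to\infty$ and then $t\to\infty$.\qed

\subsection{The critical recovery rate}\label{S:crit}

{\bf Proof of Theorem~\ref{T:main}~(b)} We have $\ga_k\to 0$ and
$\log\ga_k=\log\al_k-k\log N$. By (\ref{logsum}), we can therefore choose $m$
so large that $0<\ga_k\leq 1$ for all $k>m$ and
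$\sum_{k>m}N^{-k}\log\ga_k>-\infty$. Restrict $X$ to the sites whose first $m$
coordinates vanish, and delete those coordinates. The result is a contact
process on $\om$ in which $\ga_k$ is replaced by $\ga_{m+k}$. These rates lie
in $(0,1]$ and satisfy (\ref{lambda}). By Proposition~\ref{P:inf}, the
restricted process survives for all sufficiently small $\de>0$, and hence so
does $X$.\qed

\appendix

\section{A sharper condition for extinction}\label{A:sharp}

Reversing the inequality in (\ref{wadd}) leads to a partial converse of
Theorem~\ref{T:main}~(b).

\begin{proposition}{\bf(Series condition for extinction)}\label{P:sharp}
If $\sum_{k\geq 1}N^{-k}\log\bet_k=-\infty$, then $\dc=0$.
\end{proposition}

In particular, (\ref{logsum}) is necessary and sufficient for $\dc>0$ when
$\bet_k\leq C\al_k$ for some constant $C$. For the example $\al_k=e^{-s^k}$
with $s>1$, considered in \cite{AS10}, this settles the remaining case $s=N$,
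where $\dc=0$. We do not close the gap for irregular sequences, such as those
with infinitely many zeros.\medskip

\noi
{\bf Proof} Fix $\de>0$. By Theorem~\ref{T:main}~(a), we may assume that all
$\bet_k$ are positive. Define $\ov w$ by (\ref{wdef}) with $\bet_k$ in place of
$\ga_k$. The identity in (\ref{wadd}) used no property of the $\ga_k$, so by
(\ref{tail}),
\begin{equation}\label{wrev}
\ov w(A\cup\{i\})=\bet_d\,\ov w(A)\geq a(A,i)\,\ov w(A).
\end{equation}
Put $Z_n:=\sum_{\emptyset\neq A\subset\om^n}\de^{-|A|}\ov w(A)$. Splitting a
subset of $\om^{n+1}$ into its intersections with the $r$ different $n$-blocks
that it meets, we see that
\[
Z_{n+1}=\sum_{r=1}^N\binom{N}{r}\bet_{n+1}^{r-1}Z_n^r,\qquad Z_0=\de^{-1}.
\]
If $\bet_{n+1}Z_n\geq 1$ held for every $n\geq 0$, we would have
$Z_{n+1}\leq 2^N\bet_{n+1}^{N-1}Z_n^N$, and so
\[
N^{-n}\log Z_n\leq\log Z_0
+\sum_{k=1}^nN^{-k}\big(N\log 2+(N-1)\log\bet_k\big)\longrightarrow-\infty.
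\]
This is impossible, as $Z_n\geq\de^{-1}$. We may therefore fix an $n$ with
$\bet_{n+1}Z_n<1$.

For $A\subset\om^n$, let $u(A):=\E^A\int_0^\infty|X^{(n)}_t|\,{\rm d}t<\infty$.
Then $G_nu(A)=-|A|$. In the graphical representation, the process started from
$A\cup\{i\}$ is the union of those started from $A$ and from $\{i\}$, so
$0\leq D_iu\leq u(\{0\})$. Define $J_m$ by (\ref{Jdef}) with $\ov w,u$ in place
of $w,h$. In view of (\ref{wrev}), the computation (\ref{flux}) now gives
\[
J_{m+1}\geq\de J_m-m\sum_{A\subset\om^n,\ |A|=m}\ov w(A)
\qquad(1\leq m\leq N^n),
\]
where $J_{N^n+1}=0$. Multiplying by $\de^{-m}$ and summing over $m$, we get
$N^nu(\{0\})=J_1\leq N^nZ_n$.

Finally, identify each $n$-block $B$ with $\om^n$ by a translation, and put
$V(A):=\sum_Bu(A\cap B)$, so that $0\leq V(A)\leq Z_n|A|$. Recoveries and
infections within blocks contribute $-|A|$ to $GV(A)$. Infections between
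blocks have total rate at most $\bet_{n+1}|A|$, and each raises $V$ by at most
$Z_n$. Thus $GV(A)\leq-(1-\bet_{n+1}Z_n)|A|$, and $X$ dies out by
Lemma~\ref{L:drift}.\qed

\end{document}
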